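\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\YD}[1]{{}^{\kk #1}_{\kk #1}\mathcal{YD}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Noetherian post-Nichols algebras]{On the GK-dimension of Noetherian post-Nichols algebras and pointed Hopf algebras}
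\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every left Noetherian post-Nichols algebra of diagonal type has finite Gelfand-Kirillov dimension. The same holds for a semisimple Yetter-Drinfeld module over an arbitrary group, provided that its isolated simple summands of dimension greater than one have finite-dimensional Nichols algebras. This proviso is empty over nilpotent groups. The result establishes, in these cases, one implication of a conjecture of Andruskiewitsch, Heckenberger and Vendramin, who proved it for Nichols algebras of diagonal type. Via bosonization, a Noetherian coradically graded pointed Hopf algebra with such an infinitesimal braiding has finite GK-dimension if and only if its group of group-like elements is nilpotent-by-finite.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between the Noetherian property of a pointed Hopf algebra and its Gelfand-Kirillov dimension (GKdim for short). The base field $\kk$ is algebraically closed of characteristic zero.

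Brown and Stafford \cite{BS} conjectured that a Noetherian pointed Hopf algebra $H$ has finite GKdim whenever its group $\Gamma$ of group-like elements is nilpotent-by-finite. For enveloping algebras this is the conjecture of Sierra and Walton \cite{SW}. The lifting method replaces $H$ by $\gr H\cong R\#\kk\Gamma$, where $R$ is a post-Nichols algebra, that is, a connected coradically graded Hopf algebra in $\YD{\Gamma}$. Andruskiewitsch, Heckenberger and Vendramin \cite{AHV} conjectured that a post-Nichols algebra over a polycyclic-by-finite group is left Noetherian if and only if it is affine and has finite GKdim.

For braidings of diagonal type, the ``if'' part is proved in \cite{AHV} under some restrictions on the Dynkin diagram. It builds on the work on Nichols and pre-Nichols algebras of finite GKdim in \cite{AG,ASa,AC}. For the ``only if'' part, it is shown in \cite{AHV} that a Noetherian Nichols algebra of a semisimple module has a finite root system. This settles the case where $R$ is itself a Nichols algebra of diagonal type. To our knowledge, the ``only if'' part has remained open for general post-Nichols algebras, even of diagonal type.

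There are two difficulties. The standard way to find Nichols algebras inside $R$ is to pass to associated graded algebras, and the Noetherian property does not descend to these. Moreover, $R$ need not be generated in degree one, and it may have enveloping algebras as quotients.

Our starting point is an idea of Yang \cite[Propositions 3.6 and 3.11]{Y}. In a multigraded pre-Nichols algebra, additively closed sets of degrees control the coproduct. A subspace of higher degree can therefore be treated as the space of generators of a new pre-Nichols algebra, which is then tested against the classification of finite root systems. Yang uses this to show that certain algebras have infinite GKdim. We adapt it in two ways.

First, we take half-spaces as the additively closed sets. They give a family of coideals indexed by slopes, akin to the subalgebras attached to cones of degrees in \cite{AAH}. We prove that this family lifts through any sequence of associated graded constructions. Hence a part of the Noetherian property does survive: \emph{the slopes of every degeneration of the graded dual of $R$ form a well-ordered set}. Second, we show that this one-sided condition, together with subexponential growth, forces a root system to be finite. We can then adjoin new generators one at a time, and the classification of finite root systems bounds the number of steps.

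Our first main theorem is the following.

\begin{theorem}[Corollary \ref{c:diag}]\label{t:1}
Every left Noetherian post-Nichols algebra of diagonal type has finite GKdim.
\end{theorem}

The method is not confined to diagonal braidings. Let $V\in\YD{\Gamma}$, and let $G$ be the subgroup generated by $\supp V$. Suppose that $V=V_1\oplus\cdots\oplus V_\theta$ with each $V_i$ simple over $G$. We call $V_i$ \emph{isolated} if $c^2=\id$ on $V_i\otimes V_j$ for all $j\ne i$. Consider the condition
\begin{equation}\label{star}\tag{$*$}
\dim B(V_i)<\infty\quad\text{for every isolated $V_i$ with $\dim V_i>1$.}
\end{equation}

\begin{theorem}[Theorem \ref{t:main} and Corollary \ref{c:cases}]\label{t:2}
Let $\Gamma$ be any group and let $V\in\YD{\Gamma}$ be semisimple. If \eqref{star} holds, then every left Noetherian post-Nichols algebra of $V$ has finite GKdim. Condition \eqref{star} holds if $\Gamma$ is nilpotent, if $\dim B(V)<\infty$, or if $V$ has no isolated summand.
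\end{theorem}

Thus, for semisimple $V$, all that remains of this implication is a question about Nichols algebras of simple modules. We do not answer that question, and we treat non-semisimple $V$ only in the situation of Remark \ref{r:nonss}.

\begin{theorem}[Corollary \ref{c:hopf}]\label{t:3}
Let $H$ be a pointed Hopf algebra such that $\gr H$ is Noetherian. Suppose that its infinitesimal braiding is of diagonal type, or is semisimple and satisfies \eqref{star}. Then $\GKdim(H)<\infty$ if and only if the group of group-like elements of $H$ is nilpotent-by-finite.
\end{theorem}

Section 2 collects the facts we use on Yetter-Drinfeld modules, coideal subalgebras and root systems. Section 3 introduces slopes and degenerations. In Section 4 we study Nichols algebras with well-ordered slopes, and in Section 5 Hopf algebras without transparent generators. Theorems \ref{t:1}--\ref{t:3} are proved in Section 6.

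\section{Preliminaries}

In this section we fix notation and state the published results that will be used. All subobjects, including ideals, coideals and terms of filtrations, are understood to be Yetter-Drinfeld submodules. The one exception is the definition of ``left Noetherian'', which refers to all left ideals.

\subsection{Yetter-Drinfeld modules}\label{ss:yd}
An object of $\YD{\Gamma}$ is a $\Gamma$-module $X=\bigoplus_{g}X_g$ with $h\cdot X_g=X_{hgh^{-1}}$. The braiding is $c(x\otimes y)=g\cdot y\otimes x$ for $x\in X_g$, and $\supp X=\{g\mid X_g\neq0\}$.

Fix a finite-dimensional $V\in\YD{\Gamma}$, and let $G$ be its \emph{support group}, the normal subgroup generated by $\supp V$. If $V$ is semisimple over $\Gamma$, then it is semisimple over $G$, since its socle over $G$ is $\Gamma$-stable. From now on we work in $\YD{G}$, and simple modules are finite-dimensional.

The center $Z$ of $G$ is the kernel of the conjugation action on the finite set $\supp V$. So it has finite index $e$ and is finitely generated. The transfer $\tau\colon G\to Z$, $g\mapsto g^e$, is a homomorphism with finite kernel. By averaging over $G/Z$, a finite-dimensional module is semisimple if and only if $Z$ acts on it diagonalizably. In particular, tensor products of semisimple modules are semisimple.

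Define $\vartheta(x)=g\cdot x$ for $x\in X_g$. Then $\vartheta=c^2(\vartheta\otimes\vartheta)$ on a tensor product. If $X$ is simple, then $\vartheta$ is a scalar $\vartheta_X$, the map $\tau$ takes a single value $\tau_X$ on $\supp X$, and $Z$ acts by a character $\omega_X$. We have
\begin{equation}\label{e:twist}
\vartheta_X^{\,e}=\omega_X(\tau_X).
\end{equation}
The pair $(\tau_X,\omega_X)$ is multiplicative with respect to simple summands of tensor products. Only finitely many simple modules have a given pair $(\tau_X,\omega_X)$, because $\ker\tau$ and $G/Z$ are finite.

We call $X$ and $Y$ \emph{adjacent} if $c^2\neq\id$ on $X\otimes Y$. This turns any tuple of simple modules into a graph without loops. We call $X$ \emph{transparent} if it is not adjacent to $V$. A transparent module is not adjacent to any subquotient of a tensor power of $V$.

\begin{lemma}\label{l:adj}
Let $X$ be a simple module.
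\begin{enumerate}
\item If $G$ is generated by a subgroup $G'\supset\supp X$ together with supports of modules not adjacent to $X$, then $X$ is simple over $G'$.
\item If $X$ is transparent, then $\dim X=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X_g$ and $y\in Y_h$ we have $c^2(x\otimes y)=ghg^{-1}\cdot x\otimes g\cdot y$. If $Y$ is not adjacent to $X$, it follows that each $h\in\supp Y$ commutes with each $g\in\supp X$ and acts on $X_g$ by a scalar. So $h$ preserves every graded subspace of $X$. Both claims follow.
\end{proof}

\subsection{Pre-Nichols and post-Nichols algebras}
A connected $\N_0$-graded Hopf algebra in $\YD{G}$ with degree one part $V$ is a \emph{pre-Nichols algebra} of $V$ if it is generated by $V$. It is a \emph{post-Nichols algebra} of $V$ if all its primitive elements lie in $V$. The graded dual of a post-Nichols algebra of $V$ is a pre-Nichols algebra of $V^*$. Every pre-Nichols algebra of $V$ maps onto the Nichols algebra $B(V)$. We refer to \cite{HS,ASa} for details.

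We write $\Prim(A)$ for the primitive elements of $A$ and $A^+$ for its augmentation ideal. If $x,y$ are primitive and $c^2(x\otimes y)=x\otimes y$, then the braided commutator $[x,y]$ is primitive.

\begin{theorem}[{\cite[Proposition 3.6]{AAGMV}, \cite[Theorem 6.3.2]{HS}}]\label{t:free}
Let $A$ be a connected graded Hopf algebra in $\YD{G}$. Then $A$ is free as a left and as a right module over each graded left or right coideal subalgebra. Every graded coideal right ideal of $A$ has the form $L^+A$ for a graded right coideal subalgebra $L$.
\end{theorem}

\subsection{Reflections and root systems}
Let $M=(M_1,\dots,M_\theta)$ be a tuple of simple modules. Then $B(M)=B(M_1\oplus\cdots\oplus M_\theta)$ is $\N_0^\theta$-graded, with $M_i$ in degree $\alpha_i$. The tuple is \emph{$i$-finite} if for each $j\ne i$ there is a largest $m_{ij}$ with $(\ad M_i)^{m_{ij}}(M_j)\ne0$. In this case the reflection $R_iM$ has entries $M_i^*$ and $(\ad M_i)^{m_{ij}}(M_j)$, and we put $s_i(\alpha_i)=-\alpha_i$ and $s_i(\alpha_j)=\alpha_j+m_{ij}\alpha_i$.

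\begin{theorem}[{\cite{AHS}, \cite[Chapter 13]{HS}}]\label{t:refl}
Let $K\subset B(M)$ be the subalgebra generated by all $(\ad M_i)^n(M_j)$ with $j\neq i$ and $n\ge0$. Then multiplication $K\otimes B(M_i)\to B(M)$ is bijective. If $M$ is $i$-finite, then $R_iM$ is an $i$-finite tuple of simple modules and $R_iR_iM\cong M$. Moreover $B(R_iM)\cong K\otimes B(M_i^*)$ as vector spaces, with $K_{s_i\gamma}$ placed in degree $\gamma$.
\end{theorem}

We say that $M$ \emph{admits all reflections} if all its iterated reflections are defined. The images of the $\alpha_i$ under the corresponding products of the $s_j$ are the \emph{real roots}.

The Hilbert series of $B(M)$ has a unique expansion $\prod_{\gamma\ne0}(1-t^\gamma)^{-b_\gamma}$ with $b_\gamma\in\Z$. Put
\[
\Delta_+(M)=\{\gamma\in\N_0^\theta\mid b_\gamma\neq0\},\qquad \Delta(M)=\Delta_+(M)\cup-\Delta_+(M).
\]
The factorization in Theorem \ref{t:refl} gives the following properties.
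\begin{itemize}
\item[(R1)] We have $\alpha_i\in\Delta(M)$ and $b_{\alpha_j+n\alpha_i}=\dim(\ad M_i)^n(M_j)$ for $j\ne i$. For a subtuple $M'$ we have $\Delta(M')\subset\Delta(M)$.
\item[(R2)] If $M$ is $i$-finite, then $s_i$ maps $\Delta(R_iM)$ onto $\Delta(M)$, and it maps $\Delta_+(R_iM)\setminus\Z\alpha_i$ onto $\Delta_+(M)\setminus\Z\alpha_i$.
\item[(R3)] If $M$ is $i$-finite and $B(M)$ has subexponential growth, then so does $B(R_iM)$.
\end{itemize}
For (R3), note that $s_i$ changes the total degree of an element of $K$ by a bounded factor.

\begin{theorem}\label{t:class}
There is a constant $\nu$ with the following property. Let $M$ be a connected tuple of at least two simple modules over a group generated by their supports. Suppose that $M$ admits all reflections and has finitely many real roots. Then $B(M)$ is finitely presented and has polynomial growth, and each entry of $M$ is adjacent to at most $\nu$ other entries.
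\end{theorem}

If the group is abelian, then $M$ is of diagonal type with an arithmetic root system, so $B(M)$ has finitely many PBW generators. A finite presentation is given in \cite{An}, and the bound $\nu$ is read off from the list in \cite{H}. If the group is non-abelian, then $B(M)$ is finite-dimensional by \cite[Theorem 2.1]{HV1} and \cite[Theorem 2.5]{HV2}. The latter theorem also lists the possible graphs.

\subsection{On growth}
Let $A=\bigoplus_nA_n$ be connected graded with finite-dimensional components. It has \emph{polynomial growth} if $\dim A_n$ is bounded by a polynomial in $n$, and \emph{subexponential growth} if $\limsup(\dim A_n)^{1/n}\le1$. An affine $A$ has finite GKdim exactly when it has polynomial growth.

A left Noetherian connected graded algebra is affine, so its components are finite-dimensional. By a theorem of Stephenson and Zhang \cite{SZ}, it has subexponential growth.

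\section{Weighted Hopf algebras}

In this section we isolate the consequence of the Noetherian property that is inherited by associated graded algebras. No semisimplicity is assumed here.

\subsection{Slopes}
A \emph{weighted Hopf algebra of depth $r$} is a Hopf algebra in $\YD{G}$ with a grading
\[
A=\bigoplus_{n\in\N_0,\ \lambda\in\Z^r}A_{n,\lambda},
\]
such that $A_0=A_{0,0}=\kk$ and each $A_n=\bigoplus_\lambda A_{n,\lambda}$ is finite-dimensional. We call $n$ the \emph{degree} and $\lambda$ the \emph{weight}. For $n>0$, the \emph{slope} of $A_{n,\lambda}$ is $\lambda/n\in\Q^r$. We order $\Q^r$ lexicographically.

For $\mu\in\Q^r$, let $A_{<\mu}$ be the sum of the components of slope less than $\mu$, and put $I_\mu(A)=A_{<\mu}A$. If a sum of two bidegrees has slope less than $\mu$, then so does one of them. Hence $I_\mu(A)$ is a coideal right ideal.

\begin{lemma}\label{l:slope}
There are a graded subalgebra $L$ and a graded subspace $C\ni1$ of $A$ such that multiplication $L\otimes C\to A$ is bijective, $I_\mu(A)=L^+C$, $L^+\subset A_{<\mu}$, and all slopes in $C$ are at least $\mu$.
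\end{lemma}

\begin{proof}
By Theorem \ref{t:free}, $I=I_\mu(A)$ equals $L^+A$ for a graded coideal subalgebra $L$, and $A$ is a free left $L$-module. Let $C$ be the span of a homogeneous basis of this module containing $1$. Then $I=L^+C$ and $C\cong A/I$, so all slopes in $C$ are at least $\mu$.

Freeness gives $I\cong L^+\otimes_LA$, and hence $I/IA^+\cong L^+/(L^+)^2$. The left side is a quotient of $A_{<\mu}$. Thus $L$ is generated by elements of slope less than $\mu$, and $L^+\subset A_{<\mu}$.
\end{proof}

Let $S(A)$ be the set of all $\mu\in\Q^r$ such that $A/I_\mu(A)$ has a nonzero component of slope exactly $\mu$.

\begin{lemma}\label{l:S}
\begin{enumerate}
\item If $A\to A'$ is a surjection of weighted Hopf algebras, then $S(A')\subset S(A)$.
\item Write the Hilbert series of $A$ as $\prod(1-t^ns^\lambda)^{-b_{n,\lambda}}$. If $b_{n,\lambda}\ne0$, then $\lambda/n\in S(A)$.
\end{enumerate}
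\end{lemma}

\begin{proof}
Part (1) is clear. For (2), put $\mu=\lambda/n$ and write the product as $H_-H_+$, where $H_-$ collects the factors of slope less than $\mu$. Lemma \ref{l:slope} gives another factorization $H_LH_C$, so $H_L/H_-=H_+/H_C$. All nonconstant monomials on the left have slope less than $\mu$, and all those on the right have slope at least $\mu$. Hence $H_C=H_+$. The terms of $H_+$ of slope exactly $\mu$, together with the constant term, form the product of the factors of slope $\mu$. This product is not $1$.
\end{proof}

\subsection{Degenerations}
A \emph{Hopf filtration} of $A$ is an increasing filtration $(F_a)_{a\in\Z}$ by graded subobjects, finite on each $A_n$, such that $1\in F_0\setminus F_{-1}$ and
\[
F_aF_b\subset F_{a+b},\qquad \Delta(F_a)\subset\sum_bF_b\otimes F_{a-b}.
\]
Then $\gr A$ is a weighted Hopf algebra of depth $r+1$, with the new weight as the last coordinate. A \emph{degeneration} of $A$ is the result of finitely many such steps, possibly none.

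\begin{definition}
A weighted Hopf algebra $A$ is \emph{admissible} if $S(D)$ is well-ordered for every degeneration $D$ of $A$.
\end{definition}

A degeneration of an admissible algebra is admissible. The main result of this section is the following.

\begin{proposition}\label{p:adm}
Let $P$ be a weighted Hopf algebra of depth $0$. If its graded dual $P^*$ is left Noetherian, then $P$ is admissible.
\end{proposition}

\begin{proof}
Let $A$ be a degeneration of $P$ of depth $r$. The proof has three steps.

\textbf{Step 1.} There is a filtration $(F_\lambda)_{\lambda\in\Z^r}$ of $P$, compatible with the product and the coproduct, whose associated graded is $A$. It is constructed by induction on $r$. Given the filtration for $A$ and a Hopf filtration $F'$ of $A$, let $F_{(\lambda,a)}$ be the preimage in $F_\lambda$ of the weight $\lambda$ part of $F'_a$.

For $\mu\in\Q^r$ put
\[
P_{<\mu}=\sum_{n>0,\ \lambda<n\mu}F_\lambda P_n,\qquad J_\mu=P_{<\mu}P.
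\]
As for $I_\mu$, this is a graded coideal right ideal of $P$. Moreover $J_{\mu'}\subset J_\mu$ for $\mu'<\mu$.

\textbf{Step 2.} We show that $J_\mu$ and $I_\mu(A)$ have the same dimension in each degree. Take $L$ and $C$ as in Lemma \ref{l:slope}. Choose homogeneous bases $(l_i)$ of $L$ and $(c_j)$ of $C$, with $l_0=1$ and $l_i\in L^+$ for $i\neq0$. Lift them to elements $\tilde l_i,\tilde c_j\in P$ of the same degrees. The products $\tilde l_i\tilde c_j$ form a basis of $P$, and $F_\lambda$ is spanned by those for which $l_ic_j$ has weight at most $\lambda$.

Let $J'$ be the span of the $\tilde l_i\tilde c_j$ with $i\ne0$. It has the same dimensions as $I_\mu(A)$, and $J'\subset J_\mu$. Also $P_{<\mu}\subset J'$, because all slopes in $C$ are at least $\mu$. So it suffices to prove that $\tilde l_ip\in J'$ for all $i\ne0$ and $p\in P$.

Fix the total degree, and use induction on the weight of $l_i$ plus the filtration index of $p$. Only finitely many values of this sum occur. We may assume that $p=\tilde l_k\tilde c_h$. Since $l_il_k\in L^+$, we can write
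\[
\tilde l_i\tilde l_k=\sum_{s\neq0}a_s\tilde l_s+y,\qquad a_s\in\kk,
\]
where the filtration index of $y$ is smaller than the weight of $l_il_k$. Then $y\in P_{<\mu}$, so $y$ is a combination of products $\tilde l_s\tilde c_t$ of smaller weight with $s\ne0$. The elements $\tilde l_s(\tilde c_t\tilde c_h)$ lie in $J'$ by induction. Hence $\tilde l_ip=\sum_s a_s\tilde l_s\tilde c_h+y\tilde c_h\in J'$.

\textbf{Step 3.} Suppose that $S(A)$ contains a sequence $\mu_1>\mu_2>\cdots$. The components of slope $\mu_{k+1}$ lie in $I_{\mu_k}(A)$, but they do not all lie in $I_{\mu_{k+1}}(A)$. By Step 2, the chain $J_{\mu_1}\supset J_{\mu_2}\supset\cdots$ is strictly decreasing.

The annihilators $E_k\subset P^*$ of the $J_{\mu_k}$ therefore form a strictly increasing chain of graded one-sided coideal subalgebras. By Theorem \ref{t:free}, the Hilbert series of $P^*/P^*E_k^+$ is that of $P^*$ divided by that of $E_k$. So the left ideals $P^*E_k^+$ increase strictly, a contradiction.
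\end{proof}

Admissibility also passes to certain quotients.

\begin{lemma}\label{l:central}
Let $A$ be admissible. Let $z\in A_g$ be a homogeneous primitive element which spans a subobject and satisfies $za=(g\cdot a)z$ for all $a\in A$. Then $A/zA$ is admissible.
\end{lemma}

\begin{proof}
Note that $zA=Az$ is a Hopf ideal. Let $r$ be the depth of $A$. We claim that for every degeneration $D$ of $A/zA$ there is a degeneration $D'$ of $A$ of the form
\[
D'=\bigoplus_{i\ge0}z'^{\,i}D .
\]
Here $z'$ is zero or has the same properties as $z$, and $z'^{\,i}D$ is the part of $D'$ whose $(r+1)$st weight is $-i$. The remaining weights of $D\subset D'$ are its own.

For $D=A/zA$, take the graded algebra of the Hopf filtration $F_{-i}=z^iA$, $i\ge0$. Suppose that $D'$ has been found for $D$, and let $F$ be a Hopf filtration of $D$. Then $F_aD'=\sum_iz'^{\,i}F_aD$ is a Hopf filtration of $D'$, since $z'$ is primitive and each $F_aD$ is $G$-stable. The algebra $\gr D'$ has the required form with respect to $\gr D$. This proves the claim.

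The projection $D'\to D$ is a surjection of Hopf algebras. By Lemma \ref{l:S}(1), inserting a zero coordinate embeds $S(D)$ in $S(D')$, and this preserves the order.
\end{proof}

\section{Nichols algebras with well-ordered slopes}

In this section we prove that well-ordered slopes and subexponential growth force a root system to be finite. A missing reflection produces a monotone sequence of slopes, but it may be increasing, which is no contradiction. We first show that in rank two there is always a second sequence, running in the opposite direction.

\subsection{Rank two}
In this subsection $M=(M_1,M_2)$ is a pair of simple modules which is not $1$-finite, and $B=B(M)$ has subexponential growth. Put
\[
B_1=B(M_1),\qquad d_i=\dim M_i,\qquad q_{ij}=\omega_{M_j}(\tau_{M_i}),\qquad \tilde q=q_{12}q_{21}.
\]
Note that $B_1$ is infinite-dimensional. By a \emph{relation} we mean a member of a minimal $\N_0^2$-homogeneous generating set of the defining ideal of $B$. The next lemma is a form of a known condition on the full twist; compare \cite{F}.

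\begin{lemma}\label{l:rel}
If $B$ has a relation of degree $(a,b)$, then
\begin{equation}\label{e:rel}
q_{11}^{a(a-1)}\,\tilde q^{\,ab}\,q_{22}^{b(b-1)}=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the quotient of $T(M_1\oplus M_2)$ by the relations of total degree less than $a+b$. It is a pre-Nichols algebra, and $\Prim(P)$ contains a simple module $X$ of degree $(a,b)$.

The square of the antipode satisfies $\mathcal S^2\circ m=m\circ c^2\circ(\mathcal S^2\otimes\mathcal S^2)$, where $m$ is the product, and so does $\vartheta$. Hence $\vartheta^{-1}\mathcal S^2$ is an algebra automorphism. It acts on $M_i$ by $\vartheta_{M_i}^{-1}$. Since $\mathcal S^2=\id$ on $X$, we obtain $\vartheta_X=\vartheta_{M_1}^a\vartheta_{M_2}^b$. Now take $e$-th powers and use \eqref{e:twist}.
\end{proof}

\begin{lemma}\label{l:torsion}
The scalars $q_{11}$, $\tilde q$ and $q_{22}$ are roots of unity.
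\end{lemma}

\begin{proof}
Suppose not. We distinguish two cases.

\textbf{Case 1:} $q_{11}$ and $\tilde q$ are roots of unity. Then $q_{22}$ is not, and by \eqref{e:rel} there are no relations with $b\ge2$. Let $Y=\bigoplus_n(\ad M_1)^n(M_2)$. The algebra map $T(Y)\#B_1\to B$ is surjective, and it is bijective in all degrees $(a,b)$ with $b\le1$. So all relations hold in $T(Y)\#B_1$, and the map is an isomorphism. As $\dim Y>1$, the algebra $B$ grows exponentially, a contradiction.

\textbf{Case 2:} one of $q_{11},\tilde q$ is not a root of unity. Choose a homomorphism $\kk^\times\to\Q$ which is nonzero on the first of these two that has infinite order. Applying it to \eqref{e:rel}, we find a constant $\kappa$ such that $a\le\kappa b$ for all relations with $b\ge1$.

Moreover, there are no relations with $b=1$. If $q_{11}$ is a root of unity, this follows from \eqref{e:rel}. Otherwise \eqref{e:rel} shows that $B_1=T(M_1)$, so $d_1=1$ by subexponential growth. Then $(\ad M_1)^n(M_2)$ is a nonzero quotient of the simple module $M_1^{\otimes n}\otimes M_2$, so it has dimension $d_2$. By Theorem \ref{t:refl}, $B$ has the same dimension as the tensor algebra in every degree $(a,1)$.

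Thus $B$ is the quotient of the free product $B_1*T(M_2)$ by the span $W$ of the relations with $b\geq2$. We now use a Golod-Shafarevich argument. The augmentation ideal of the free product is the direct sum of the left ideal generated by $B_1^+$ and the free left module on $M_2$. This gives an exact sequence of left $B$-modules
\[
B\otimes W\longrightarrow B\otimes M_2\longrightarrow B/BB_1^+\longrightarrow\kk\longrightarrow0 .
\]
Since $B$ is free over $B_1$, the Hilbert series satisfy
\begin{equation}\label{e:GS}
H_B(t_1,t_2)\Bigl(\frac1{H_{B_1}(t_1)}-d_2t_2+H_W(t_1,t_2)\Bigr)\ge1
\end{equation}
at each point of $(0,1)^2$ where $H_W$ converges. Here $H_B$ and $H_{B_1}$ converge by subexponential growth. For $t_1\le1$ and small $t_2$ we have
\[
H_W(t_1,t_2)\le\sum_{b\ge2}\ \sum_{a\le\kappa b}(d_1+d_2)^{a+b}t_2^{\,b}<t_2/2 .
\]
Fix such a $t_2$. As $\dim B_1=\infty$, there is $t_1<1$ with $1/H_{B_1}(t_1)<t_2/2$. The left side of \eqref{e:GS} is then negative, a contradiction.
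\end{proof}

\begin{lemma}\label{l:other}
There are $\beta,\gamma\in\Z^2$ with $\det(\beta,\gamma)=-1$ such that $\gamma+n\beta\in\Delta(M)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We first show that the iterated reflections of $M$ fall into finitely many classes, up to a harmless twist.

For $f\geq1$, let $D_i$ be the one-dimensional module with $G$-degree $\tau_{M_i}^{d_if}$ and character $(\det M_i)^{ef}$. Its invariants $(\tau,\omega)$ are the $ed_if$-th powers of those of $M_i$. Consider the scalars by which $c$ acts on $D_i\otimes D_i$, and by which $c^2$ acts on $D_1\otimes D_2$ and on $D_i\otimes M_j$. The $e$-th power of each is a monomial in $q_{11},\tilde q,q_{22}$. By Lemma \ref{l:torsion}, we may choose $f$ so that all these scalars are $1$. Let $\mathcal D$ be the group of one-dimensional modules generated by $D_1$ and $D_2$.

Let $(X_1,X_2)$ be an iterated reflection of $M$, and let $D,D'\in\mathcal D$. Replacing $(X_1,X_2)$ by $(X_1\otimes D,X_2\otimes D')$ multiplies the braiding on $X_i\otimes X_j$ by a scalar $p_{ij}$, with $p_{ii}=p_{12}p_{21}=1$. This is a twist equivalence, and it replaces $(\ad X_1)^n(X_2)$ by its tensor product with $D^{\otimes n}\otimes D'$. The same holds with the indices exchanged. So $i$-finiteness and reflections are well defined on classes of pairs modulo $\mathcal D$. The invariants $(\tau,\omega)$ of $X_1$ and $X_2$ lie in the group generated by those of $M_1$ and $M_2$, and the invariants of $\mathcal D$ form a subgroup of finite index. By Subsection \ref{ss:yd}, only finitely many classes occur.

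Consider the partially defined map $(X,i)\mapsto(R_iX,3-i)$ on the finite set of pairs consisting of a class and an index. It is injective by Theorem \ref{t:refl}. The point $(M,2)$ is not in its image, because $M$ is not $1$-finite. Hence the orbit of $(M,2)$ stops, after $k\ge0$ steps, at a point $(X,i)$ where $X$ is not $i$-finite.

Let $w=s_2s_1\cdots$ be the corresponding product of $k$ reflections, and put $\beta=w\alpha_i$ and $\gamma=w\alpha_{3-i}$. By (R1) and (R2), $\gamma+n\beta\in\Delta(M)$ for all $n\geq 0$. Finally, $\det w=(-1)^k$, and $i=2$ exactly when $k$ is even. So $\det(\beta,\gamma)=-1$.
\end{proof}

\subsection{General case}
Let $M$ be a $\theta$-tuple of simple modules. Let $|\cdot|\colon\Z^\theta\to\Z$ be an additive map which is positive on each $\alpha_i$, and let $\ell\colon\Z^\theta\to\Z^r$ be an \emph{injective} additive map. For $\alpha\in\Delta(M)$ put $\sigma(\alpha)=\ell(\alpha)/|\alpha|$. Then $\sigma(-\alpha)=\sigma(\alpha)$. The alternating form
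\[
\langle\alpha,\alpha'\rangle=|\alpha'|\,\ell(\alpha)-|\alpha|\,\ell(\alpha')
\]
vanishes on two elements of $\Delta(M)$ only if they are proportional.

\begin{proposition}\label{p:finite}
If $B(M)$ has subexponential growth and $\sigma(\Delta(M))$ is well-ordered, then $M$ admits all reflections and has finitely many real roots.
\end{proposition}

\begin{proof}
Suppose that an iterated reflection $M'$ of $M$ has a subpair $(M'_i,M'_j)$ which is not $1$-finite. By (R3), Lemma \ref{l:other} applies to this pair. Using (R1) and (R2), we obtain two bases $(\beta,\gamma)$ of one plane in $\Z^\theta$, with opposite orientations, such that $\gamma+n\beta\in\Delta(M)$ for all $n\geq 0$. One comes from $(\alpha_i,\alpha_j)$ and the other from the lemma. For one of the two we have $\langle\beta,\gamma\rangle<0$. Since
\[
\sigma(\gamma+(n+1)\beta)-\sigma(\gamma+n\beta)=\frac{\langle\beta,\gamma\rangle}{|\gamma+(n+1)\beta|\cdot|\gamma+n\beta|},
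\]
these slopes decrease strictly for large $n$. This is impossible, so $M$ admits all reflections.

Put $M^0=M$ and $w_0=\id$, and let $\Sigma_k=\{w_k\alpha_1,\dots,w_k\alpha_\theta\}\subset\Delta(M)$. As long as $\Sigma_k$ has a positive member, choose one of largest slope, say $\beta_{k+1}=w_k\alpha_i$, and put $M^{k+1}=R_iM^k$ and $w_{k+1}=w_ks_i$. We prove by induction that for $k\geq1$
\begin{equation}\label{e:greedy}
\ell(\alpha)\le|\alpha|\,\sigma(\beta_k)\quad\text{for all }\alpha\in\Sigma_k ,
\end{equation}
and that the slopes $\sigma(\beta_k)$ decrease strictly.

Let $\mu=\sigma(\beta_{k+1})$. If $k\ge1$, then \eqref{e:greedy} gives $\mu\le\sigma(\beta_k)$. The inequality is strict, because $\beta_{k+1}$ and $-\beta_k$ are distinct members of the basis $\Sigma_k$. Next, $\ell(\alpha)\le|\alpha|\mu$ for all $\alpha\in\Sigma_k$. For positive $\alpha$ this is the choice of $\beta_{k+1}$. For negative $\alpha$ it follows from \eqref{e:greedy}, as $|\alpha|<0$. The members of $\Sigma_{k+1}$ differ from those of $\Sigma_k$ by multiples of $\beta_{k+1}$, so \eqref{e:greedy} holds for $k+1$.

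By well-ordering, the process stops at some $k$, and then all members of $\Sigma_k$ are negative. If $\gamma\in\Delta_+(M)$ were not a multiple of one of $\beta_1,\dots,\beta_k$, then by (R2) it would be a nonnegative combination of $\Sigma_k$, which is absurd. Real roots are primitive vectors in $\Delta(M)$, so there are finitely many.
\end{proof}

\section{Hopf algebras without transparent generators}

Throughout this section, $V$ is semisimple over its support group $G$ and satisfies \eqref{star}. Let $V'$ be the sum of its non-transparent simple summands.

\begin{definition}
A \emph{generating pair of size $s$} consists of an admissible weighted Hopf algebra $A$ of subexponential growth and a graded subobject $U\subset\Prim(A)$ which generates $A$, such that
\[
U\cong V'\oplus Y_1\oplus\cdots\oplus Y_s ,
\]
where each $Y_k$ is a non-transparent simple summand of a tensor power of $V$.
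\end{definition}

Write $U=M_1\oplus\cdots\oplus M_\theta$ with each $M_i$ simple and homogeneous. Given integers $p_1,\dots,p_\theta\geq0$, let $F_a$ be the sum of the products $M_{i_1}\cdots M_{i_k}$ with $p_{i_1}+\cdots+p_{i_k}\le a$. This is a Hopf filtration, because $U$ consists of primitive elements.

If all $p_i=1$, then $\gr A$ is a pre-Nichols algebra of $U$ with respect to the new weight, which we call the \emph{length}. This is the step that promotes elements of higher degree to generators. Filtering a Hopf algebra by its primitive elements is a familiar device \cite{AS,ASa}; compare also the core of \cite{AHV}.

\begin{lemma}\label{l:pair}
Let $(A,U)$ be a generating pair. Then $B(U)$ is finitely presented and has polynomial growth. The size of $(A,U)$ is at most $\nu\dim V$.
\end{lemma}

\begin{proof}
Degenerate $A$ first with all $p_i=1$. Then degenerate successively with $p_i=\delta_{ij}$, for $j=1,\dots,\theta$. The result is an $\N_0^\theta$-graded pre-Nichols algebra $D$ of $U$. Its degree and weight are given by additive maps $|\cdot|$ and $\ell$ on $\Z^\theta$. The map $\ell$ is injective, since its last $\theta$ coordinates form the identity map.

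The surjection $D\to B(U)$ respects the gradings. So $B(U)$ has subexponential growth, and Lemma \ref{l:S} gives $\sigma(\Delta(M))\subset S(D)$, which is well-ordered. Hence Proposition \ref{p:finite} applies to $M=(M_1,\dots,M_\theta)$ and to each of its connected components.

Each simple summand of $V$ is transparent or occurs in $M$. So, by Lemma \ref{l:adj}(1), the entries of a component are simple over the group generated by the supports of that component. Theorem \ref{t:class} therefore applies to all components with at least two entries.

Each $Y_k$ is adjacent to a simple summand of $V$, and that summand lies in $V'$. This gives the bound on the size. It also shows that a component with one entry is an isolated summand of $V$. Its Nichols algebra is generated by one element or, by \eqref{star}, is finite-dimensional.

Finally, $B(U)$ is the braided tensor product of the Nichols algebras of the components \cite[Theorem 2.2]{G}. So it is finitely presented and has polynomial growth.
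\end{proof}

\begin{proposition}\label{p:poly}
If $(A,U)$ is a generating pair, then $A$ has polynomial growth.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{l:pair}, we may choose a counterexample $(A,U)$ of largest size. After a degeneration, we may assume that $A$ is a pre-Nichols algebra of $U$, with the length among its weights.

Every primitive element of $A$ of length at least two lies in a transparent subobject. Otherwise $\Prim(A)$ would contain a homogeneous non-transparent simple module $Y$ of length at least two. Then $(A,U\oplus Y)$ would be a larger counterexample.

By Lemma \ref{l:pair}, the map $A\to B(U)$ is not injective. The part of its kernel of smallest length consists of primitive elements. Choose a homogeneous simple submodule of this part. It is transparent, so by Lemma \ref{l:adj}(2) it is spanned by one element $z\in A_g$.

The subobject $[z,U]$ consists of primitive elements of length at least three, so it is transparent. On the other hand, it is a quotient of $\kk z\otimes U$, and this module has no transparent simple summand. Hence $[z,U]=0$. Since $U$ generates $A$, we obtain $za=(g\cdot a)z$ for all $a\in A$.

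By Lemma \ref{l:central}, $(A/zA,U)$ is a generating pair. It is again a counterexample of largest size, because
\[
\sum_{i\le n}\dim A_i\le(n+1)\sum_{i\le n}\dim(A/zA)_i .
\]
So we can repeat the argument indefinitely. Each step lowers the dimension of the kernel in its smallest length.

Since $B(U)$ is finitely presented, its relations have length at most some $d$. After finitely many steps the kernel vanishes in all lengths up to $d$, and the algebra is then $B(U)$. But $B(U)$ has polynomial growth, a contradiction.
\end{proof}

\section{Noetherian post-Nichols algebras}

In this section we prove the results stated in the introduction. It remains to deal with transparent generators. They generate a quotient of an enveloping algebra, but they do so in the graded dual, where the Lie algebra consists of primitive elements and is therefore finite-dimensional. For this reason the conjecture of Sierra and Walton is not needed.

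\begin{theorem}\label{t:main}
Let $\Gamma$ be a group, and let $R$ be a left Noetherian post-Nichols algebra of $V\in\YD{\Gamma}$. Suppose that $V$ is semisimple over its support group and satisfies \eqref{star}. Then $\GKdim(R)<\infty$.
\end{theorem}

\begin{proof}
The algebra $R$ is affine, so $\dim V<\infty$. It embeds in the cotensor coalgebra of $V$, so it is a Hopf algebra over the support group $G$. Its graded dual $P$ is a pre-Nichols algebra of $V^*$ with the same Hilbert series. The hypotheses on $V$ also hold for $V^*$, and we apply Section 5 to $V^*$. We must show that $P$ has polynomial growth.

The space $\Prim(P)$ is dual to $R^+/(R^+)^2$, so it is finite-dimensional. It is also semisimple. Write
\[
\Prim(P)=\mathfrak a\oplus U,
\]
where $\mathfrak a$ is the sum of the transparent simple submodules and $U$ is the sum of the others. By Lemma \ref{l:adj}(2), $\mathfrak a$ has a basis $z_1,\dots,z_m$ of homogeneous elements which span subobjects.

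The commutator of $z_i$ with a primitive element is primitive. Tensoring with $\kk z_i$ preserves both transparent and non-transparent simple modules. Hence
\[
[\mathfrak a,\mathfrak a]\subset\mathfrak a,\qquad[\mathfrak a,U]\subset U .
\]
Let $A$ be the Hopf subalgebra generated by $U$. Since $P$ is generated by primitive elements, these inclusions give
\begin{equation}\label{e:span}
P=\sum_{n_1,\dots,n_m\geq0}A\,z_1^{n_1}\cdots z_m^{n_m}.
\end{equation}

The graded dual of $A$ is a quotient of $R$, so it is left Noetherian. Hence $A$ has subexponential growth by \cite{SZ}, and it is admissible by Proposition \ref{p:adm}. Thus $(A,U)$ is a generating pair. By Proposition \ref{p:poly}, $A$ has polynomial growth, and by \eqref{e:span} so does $P$.
\end{proof}

\begin{corollary}\label{c:cases}
Let $V\in\YD{\Gamma}$ be semisimple. Every left Noetherian post-Nichols algebra of $V$ has finite GKdim in each of the following cases:
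\begin{enumerate}
\item the support group of $V$ is nilpotent;
\item $B(V)$ is finite-dimensional;
\item $V$ has no isolated summand.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition \eqref{star} is clear in cases (2) and (3). In case (1), let $V_i$ be isolated, and let $G_i$ be the group generated by its support. By Lemma \ref{l:adj}(1), $V_i$ is simple over $G_i$. So $G_i$ is generated by a single conjugacy class, and its abelianization is cyclic. A nilpotent group with cyclic abelianization is cyclic. Hence $\dim V_i=1$.
\end{proof}

\begin{corollary}\label{c:diag}
Let $V$ be a braided vector space of diagonal type. Every left Noetherian post-Nichols algebra $R$ of $V$ has finite GKdim.
\end{corollary}

\begin{proof}
Let $\chi$ be the bicharacter on $\Z^\theta$ defined by the braiding matrix. Let $\Gamma$ be the quotient of $\Z^\theta$ by the subgroup of all $\alpha$ with $\chi(\alpha,-)=\chi(-,\alpha)=1$. Then $V$ is a semisimple object of $\YD{\Gamma}$, and $R$ embeds in the cotensor coalgebra of $V$.

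Since $R$ is compatible with the braiding, it is stable under the operators that act in degree $\alpha$ by $\chi(\alpha,\alpha_j)$ and by $\chi(\alpha_j,\alpha)$. Their common eigenspaces are the $\Gamma$-homogeneous components. So $R$ lies in $\YD{\Gamma}$, and Corollary \ref{c:cases}(1) applies.
\end{proof}

\begin{remark}\label{r:nonss}
Suppose that $V$ is not semisimple over $G$, and let $V^{\mathrm{ss}}$ be the sum of its composition factors. If $V^{\mathrm{ss}}$ satisfies \eqref{star} and has no summand that is transparent with respect to $V^{\mathrm{ss}}$, then the conclusion of Theorem \ref{t:main} still holds. Indeed, a composition series of $V^*$ induces a Hopf filtration of $P=R^*$, and $\gr P$ is a pre-Nichols algebra of $(V^{\mathrm{ss}})^*$. It is admissible by Proposition \ref{p:adm}, so Proposition \ref{p:poly} applies to it directly.
\end{remark}

Bosonization turns these results into a statement on pointed Hopf algebras. It proves the conjecture of Brown and Stafford recalled in the introduction for coradically graded Hopf algebras with the braidings considered here.

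\begin{corollary}\label{c:hopf}
Let $H$ be a pointed Hopf algebra with group of group-like elements $\Gamma$ and infinitesimal braiding $V$, such that $\gr H$ is Noetherian. Suppose that $V$ is of diagonal type, or is semisimple and satisfies \eqref{star}. Then $\GKdim(H)<\infty$ if and only if $\Gamma$ is nilpotent-by-finite.
\end{corollary}

\begin{proof}
We have $\gr H\cong R\#\kk\Gamma$, where $R$ is a post-Nichols algebra of $V$. Since $\gr H$ is free over $R$ and over $\kk\Gamma$, both are left Noetherian; see \cite{AHV}. Thus $R$ is affine and $\Gamma$ is finitely generated. By \cite[Theorem 5.4]{Z},
\[
\GKdim(H)=\GKdim(R)+\GKdim(\kk\Gamma).
\]
The first summand is finite by Theorem \ref{t:main} or Corollary \ref{c:diag}. By Gromov's theorem \cite{Gr}, the second is finite exactly when $\Gamma$ is nilpotent-by-finite.
\end{proof}

\end{document}
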